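\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\bt}{\boldsymbol{\tau}}

\begin{document}

\title{Maximal coupling complexity of interacting time series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The coupling complexity index measures how much the transcripts between $N$ time series reveal about their ordinal $L$-patterns. We determine its maximum over all joint pattern distributions, for every $L$ and $N$. For $N=2$ the maximum is $\log(5/4)$ if $L=2$ and $\log(21/4)$ if $L=3$. In all other cases it is $\log L!$. This corrects the bound $\log L!-(2\log 2)/L!$ of Monetti, Amig\'o, Aschenbrenner and Bunk. The two exceptional values come from a sharp entropy inequality for finite groups without complete mappings. We then impose the constraints obeyed by the patterns of actual time series. The maxima are unchanged if $N\ge3$ or $L\le3$, and in the remaining cases they change by an amount that tends to zero as $L\to\infty$. Finally, we show that the coupling complexity rate of finite-alphabet processes exists as a limit, and we give a formula for it. Formal statements and proofs are in the Appendix.
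\end{abstract}

\section{Introduction}

The components of a complex system are often accessible only through the time series they produce, and their interaction has to be inferred from these. Ordinal analysis, which goes back to Bandt and Pompe \cite{BP}, replaces each window of $L$ values by the permutation that describes their order. The transcript of two such patterns, introduced in \cite{M09}, is their quotient in the symmetric group. The coupling complexity index $C$ was built from transcripts in \cite{A12}, and its multivariate theory was developed by Monetti, Amig\'o, Aschenbrenner and Bunk \cite{MAAB}. These tools have since been applied to coupling directions \cite{M13} and extended to arbitrary finite groups \cite{AKU,AD}.

To interpret a value of an index one needs to know its range. Proposition~2 of \cite{MAAB} asserts that, when the transcription loses no information,
\begin{equation}\label{old}
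C\le \log L!-\frac{2}{L!}\log 2 .
\end{equation}
It is suggested there that the trivial bound $\log L!$ is not optimal for any $N$. Recent work \cite[Sect.~II\,B]{AAL} quotes (\ref{old}) as the upper end of the range of $C$, with no condition on the loss.

In this paper we find the true maximum for all $L$ and $N$, with and without information loss (Sect.~3). Even without loss, (\ref{old}) turns out to be valid only for $L=N=2$. Section~4 addresses the harder question of which values can be reached by time series, whose consecutive windows overlap. Section~5 deals with the coupling complexity rate. The main text presents the results with examples, and the proofs are deferred to the Appendix.

\section{Transcripts}

Let $L\ge2$, and let $\Sym_L$ be the group of permutations of $\{0,\dots,L-1\}$ under composition. The \emph{ordinal pattern} of $(x_t,\dots,x_{t+L-1})$ is the word $\alpha=\alpha(0)\cdots\alpha(L-1)\in\Sym_L$, where $\alpha(s)$ is the rank of $x_{t+s}$. Of two equal values, the earlier counts as smaller. The \emph{transcript} from $\alpha$ to $\beta$ is $\tau=\beta\alpha^{-1}$. In \cite{MAAB} a pattern is recorded by the inverse permutation and products are taken in the opposite order. Inversion is an isomorphism between the two conventions, so all entropies agree.

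Let $\alpha^1,\dots,\alpha^N$, $N\ge2$, be random elements of a finite group $G$ of order $n\ge 2$, and put
\[
\bt=\bigl(\alpha^2(\alpha^1)^{-1},\dots,\alpha^N(\alpha^{N-1})^{-1}\bigr).
\]
Together with $\bt$, any one $\alpha^k$ determines the others. Hence the \emph{information loss} and the \emph{coupling complexity index} \cite{A12,MAAB} can be written as
\begin{align}
\Delta&=H(\alpha^1,\dots,\alpha^N)-H(\bt)=H(\alpha^k\mid\bt)\qquad(1\le k\le N),\label{loss}\\
C&=\min_k H(\alpha^k)-\Delta=\min_k I(\alpha^k;\bt).\label{index}
\end{align}
Here $H$ is the Shannon entropy, $I$ is the mutual information, and logarithms are natural.

The \emph{prefix} and the \emph{suffix} of $\alpha\in\Sym_L$ are the patterns of its first and last $L-1$ entries. Let $c(s)=s+1 \bmod L$. Let $u_{ij}\in\Sym_L$ send $i$ to $j$ and be increasing on the other points. For $i\ne j$ it moves exactly the points of the interval with endpoints $i$ and $j$. The \emph{successors} of $\alpha$, that is, the patterns whose prefix is the suffix of $\alpha$, are
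\begin{equation}\label{succ}
\alpha'=u_{ij}\,\alpha\, c,\qquad i=\alpha(0),\quad 0\le j<L,
\end{equation}
and $j$ is the last entry of $\alpha'$. The permutation $\sigma=\alpha c\alpha^{-1}$ is an $L$-cycle, and $\alpha(s)=\sigma^s(i)$. Thus patterns correspond bijectively to pairs $(\sigma,i)$.

\section{Coupling complexity}

Our first result (Proposition~\ref{P2}) gives the following maxima over all joint distributions of $N$ ordinal $L$-patterns.
\begin{equation}\label{table}
\begin{array}{l|cccc}
 & N=2,\ L=2 & N=2,\ L=3 & N=2,\ L\ge4 & N\ge3,\ L\ge2\\ \hline
\max C & \log(5/4) & \log(21/4) & \log L! & \log L!\\
\max C\text{ with }\Delta=0 & 0 & \log 5 & \log L! & \log L!
\end{array}
\end{equation}

To see where the exceptions come from, suppose that $C(\alpha,\beta)=\log n$. Then $\alpha$ and $\beta$ are uniform and are functions of $\tau$. So $\alpha=f(\tau)$, where both $f$ and $\tau\mapsto\tau f(\tau)$ are bijections of $G$. Such an $f$ is called a \emph{complete mapping}. Hall and Paige \cite{HP} proved that $\Sym_L$ has one exactly when $L\ge4$, and the third column of (\ref{table}) follows directly from their theorem. The argument for (\ref{old}) excludes complete mappings by pairing each nonidentity transcript with its inverse. This overlooks the transcripts of order two.

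For groups without a complete mapping, we prove that every joint distribution satisfies
\begin{equation}\label{gap}
C(\alpha,\beta)\le\log\bigl(n-\tfrac34\bigr).
\end{equation}
The bound is attained for $\Sym_2$, for $\Sym_3$, and for every sufficiently large group without a complete mapping. An extremal distribution for $L=3$ is
\begin{equation}\label{ex}
\begin{array}{c|ccc|cccc}
\alpha & 012&012&210&021&201&120&102\\
\beta  & 012&210&012&120&102&201&021\\
\tau   & 012&210&210&102&021&120&201\\ \hline
21\Pr  & 3&1&1&4&4&4&4
\end{array}
\end{equation}
The transcript $210$ occurs twice here. Indeed, by (\ref{table}), the maximum for $L=3$ cannot be reached without losing information. If we keep only the first pair and the last four, with equal probabilities, then $\Delta=0$ and $C=\log5$. This already exceeds the value $\log(6/2^{1/3})$ given by (\ref{old}).

\section{Applications to time series}

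Not every joint distribution of patterns comes from a time series, because the suffix of one window is the prefix of the next. Call a distribution on $\Sym_L^N$ \emph{balanced} if the $N$-tuple of prefixes and the $N$-tuple of suffixes have the same law. The balanced distributions are exactly the limiting pattern frequencies of $N$-variate real time series (Proposition~\ref{P3}). Let $M_{L,N}$ be the maximum of $C$ over them. It is also the supremum of $C$ over all jointly stationary real processes.

For $L=2$ every distribution is balanced. For instance, the series $x_t=t\bmod5$ and $y_t=(t+1)\bmod5$ produce the pairs $(01,01)$, $(01,10)$, $(10,01)$ with frequencies $3/5$, $1/5$, $1/5$, and have $C=\log(5/4)$.

The distribution (\ref{ex}) is balanced as well. In each of its first three columns the prefixes equal the suffixes. The fourth and fifth columns exchange prefixes and suffixes, and so do the sixth and seventh. The same applies to the example with $C=\log 5$.

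For longer patterns the theorem of Hall and Paige does not suffice, since it says nothing about balance. Our second result is
\begin{align}
&M_{2,2}=\log\tfrac54,\qquad M_{3,2}=\log\tfrac{21}4,\qquad M_{L,N}=\log L!\quad(L\ge2,\ N\ge3),\label{ts1}\\
&M_{L,2}=\log L!-O\bigl(L^{-1/12}\log^5L\bigr)\qquad(L\to\infty).\label{ts2}
\end{align}
The error in (\ref{ts2}) is additive and tends to zero, whereas $\log L!$ grows like $L\log L$.

Both constructions start from a series of period $L$ and its shift by one step. Their transcript is the cycle $\sigma$, which determines the pattern up to its phase, so only $\log L$ is lost. A third series can carry the phase (Proposition~\ref{P4}). With two series, we let each new value deviate slightly in rank from the value it replaces, and we rearrange blocks of ranks in the second series. A matching argument then selects deviations for which almost all transcripts are different (Proposition~\ref{P6}).

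\section{Coupling complexity rate}

Write $C_L$ and $\Delta_L$ to display the pattern length. In \cite{MAAB} the coupling complexity rate is defined as $\limsup_L C_L/L$, and for deterministic series it is bounded by the topological entropy.

That bound cannot be lowered. For any stationary process and its shift $Y_t=X_{t+1}$ we have $\Delta_L\le2\log L$ (Proposition~\ref{P7}), so the rate equals the permutation entropy rate. For the tent map with Lebesgue measure this is $\log2$ \cite{BKP}, the topological entropy. For white noise with a continuous distribution it is infinite.

Now let $\mathbf X=(\mathbf X^1,\dots,\mathbf X^N)$ be jointly stationary, with finite ordered alphabets. Regard the values of $\mathbf X$ as letters, and say that two letters \emph{commute} if they differ in every coordinate. Let $[W]$ be the class of a word $W$ under interchanges of adjacent commuting letters. The quantity
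\[
h_{\rm int}(\mathbf X)=\lim_{L\to\infty}\frac1L H\bigl([X_1\cdots X_L]\bigr)
\]
is an interchange entropy, a notion due to Savari \cite{Sav}. With $h$ denoting the entropy rate, our third result (Proposition~\ref{P7}) is
\begin{equation}\label{rate}
\lim_{L\to\infty}\frac{C_L}{L}=\min_k h(\mathbf X^k)-h(\mathbf X)+h_{\rm int}(\mathbf X).
\end{equation}

As an example, take two independent sequences of fair coin tosses. The class of a word records the sequence $X^1_t+X^2_t \bmod 2$ and the number of ones of $\mathbf X^1$ in each run of that sequence. Runs of length $r$ occur at rate $2^{-r-1}$, so
\[
\lim_{L\to\infty}\frac{C_L}{L}=\sum_{r\ge1}2^{-r-1}H\bigl(\mathrm{Binomial}(r,\tfrac12)\bigr)>0 .
\]
Thus, for discrete data, a positive rate does not by itself indicate an interaction.

\section{Conclusion}

We have determined the maximum of the coupling complexity index for all pattern lengths and all numbers of components, and the maximum without information loss for every finite group. Time series attain the values in (\ref{table}) if $N\ge3$ or $L\le3$. For two time series and $L\ge4$ we have proved only the asymptotic result (\ref{ts2}), and we do not know whether $M_{L,2}=\log L!$ exactly. This would be equivalent to the existence of a complete mapping of $\Sym_L$ whose associated distribution is balanced. We have also left open the unrestricted maximum for finitely many groups without complete mappings, none of which is a symmetric group.

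\appendix
\numberwithin{equation}{section}
\section{Extreme values of the $N$-variate coupling complexity index}

We begin with a property of noisy channels. We use two standard facts \cite{CT}. For a fixed law of $X$, the information $I(X;Y)$ is convex in the transition matrix $W(y|x)$. Moreover, $I(X;Y)\le\max_xD(W(\cdot|x)\,\|\,Q)$ for every probability vector $Q$, where $D$ is the relative entropy. For $n=2$ the constant below is the familiar capacity of the Z-channel with crossover probability $1/2$.

\begin{proposition}\label{P1}
Let $X$ and $Y$ take values in sets of size $n\ge2$, with transition matrix $W$. If $I(X;Y)>\log(n-\frac34)$, then there is a bijection $f$ with $W(f(x)|x)>\frac12$ for all $x$.
\end{proposition}

\begin{proof}
Fix the law of $X$. We first claim that $I(X;Y)\le\log(n-\frac34)$ whenever some row $x_0$ of $W$ has all its entries at most $\frac12$. For fixed $x_0$ these matrices form a polytope, and by convexity it suffices to consider its vertices. At a vertex, row $x_0$ has two entries $\frac12$, say at $y_0$ and $y_1$, and the other $n-1$ rows are point masses. These point masses miss some output $y$.

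If $y\notin\{y_0,y_1\}$, then $Y$ takes at most $n-1$ values and $I(X;Y)\le\log(n-1)$. Otherwise let $Q$ give weight $\frac14$ to $y$ and weight $1$ to every other output, normalized by $n-\frac34$. Each of the point masses has relative entropy $\log(n-\frac34)$ with respect to $Q$. So does row $x_0$, because $\frac12\log2+\frac12\log\frac12=0$. The claim follows.

Under the hypothesis, therefore, each row $x$ has an entry $W(f(x)|x)>\frac12$. Suppose that $f$ is not a bijection, and consider the polytope of all transition matrices with $W(f(x)|x)\ge\frac12$ for all $x$. At a vertex, each row $x$ either is the point mass at $f(x)$ or has two entries $\frac12$. If the second case occurs, the claim applies. If it does not, $Y$ takes at most $n-1$ values. By convexity $I(X;Y)\le\log(n-\frac34)$ on the whole polytope, a contradiction.
\end{proof}

We need three published results on a finite group $G$ of order $n$.
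\begin{itemize}
\item[(a)] $G$ has a complete mapping if and only if its Sylow $2$-subgroups are trivial or noncyclic \cite{HP,WEB}. Necessity, and sufficiency for symmetric groups, are already in \cite{HP}.
\item[(b)] There are $n-1$ triples $(\tau,\alpha,\tau\alpha)\in G^3$, any two of which differ in every coordinate \cite{GH}.
\item[(c)] Let $n$ be sufficiently large. If $A\subset G$ has $n-2$ elements and their product lies in the commutator subgroup $G'$, then there is a bijection $f:A\to A$ such that $x\mapsto xf(x)$ is also a bijection of $A$. This is \cite[Theorem~1.1]{MP} with $p=1$ and $X=Y=Z=A$.
\end{itemize}
For (\ref{table}), only the part of (a) proved in \cite{HP} is needed, since the examples of Sects.~3 and~4 replace (b) and (c).

\begin{proposition}[Maximum]\label{P2}
Let $G$ have order $n\ge2$.
\begin{itemize}
\item[(i)] If $N\ge3$, or if the Sylow $2$-subgroups of $G$ are trivial or noncyclic, then the maximum of $C$ is $\log n$, and it is attained with $\Delta=0$.
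\item[(ii)] Otherwise, the maximum of $C$ subject to $\Delta=0$ is $\log(n-1)$. Without this restriction $C\le\log(n-\frac34)$, and equality is attained if $G=\Sym_2$, if $G=\Sym_3$, or if $n$ is sufficiently large.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Clearly $C\le\log n$. If $N\ge3$, let $\alpha^1,\alpha^2$ be independent and uniform, and put $\alpha^k=\alpha^1\alpha^2$ for $k\ge3$. All marginals are uniform, and $\Delta=0$ because $\alpha^3(\alpha^2)^{-1}=\alpha^1$. If $N=2$, take a complete mapping $f$ and a uniform $\tau$, and put $\alpha=f(\tau)$ and $\beta=\tau f(\tau)$.

(ii) Here $N=2$ and $G$ has no complete mapping. If $\Delta=0$, then $\alpha$ and $\beta$ are functions of $\tau$. They cannot both take all $n$ values, so $C\le\log(n-1)$. The uniform distribution on the triples in (b) gives equality.

Suppose next that $C>\log(n-\frac34)$. Let $W(y|x)=\Pr(\alpha=y\mid\tau=x)$, with arbitrary rows where $\Pr(\tau=x)=0$. Then $W(x^{-1}y|x)$ is a transition matrix from $\tau$ to $\beta$. By (\ref{index}), Proposition~\ref{P1} applies to both matrices. It gives bijections $f$ and $f'$ with
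\[
W(f(x)|x)>\tfrac12,\qquad W(x^{-1}f'(x)|x)>\tfrac12\qquad(x\in G).
\]
A row has at most one entry above $\frac12$, so $f'(x)=xf(x)$. Then $f$ is a complete mapping, a contradiction. This proves (\ref{gap}).

For equality, let $e$ be the identity and $z$ an element of order two. Suppose that $A=G\setminus\{e,z\}$ has a bijection $f$ as in (c). Give weight $4$ to each pair $(\alpha,\beta)=(f(x),xf(x))$ with $x\in A$, weight $3$ to $(e,e)$, and weight $1$ to each of $(e,z)$ and $(z,e)$. The total weight is $4n-3$. The ratio $\Pr(\alpha,\tau)/(\Pr(\alpha)\Pr(\tau))$ equals $(4n-3)/4$ on all these pairs except the last two. On those it equals $(4n-3)/8$ and $(4n-3)/2$, and they have equal probability. Hence $I(\alpha;\tau)=\log(n-\frac34)$, and the same calculation applies to $\beta$.

It remains to find $f$. For $\Sym_2$ the set $A$ is empty. For $\Sym_3$ take $z=210$ and use the last four columns of (\ref{ex}). In general, a group with a nontrivial cyclic Sylow $2$-subgroup has a normal $2$-complement by Burnside's theorem, so $|G'|$ is odd. The image $\bar z$ of $z$ is then the only element of order two in $G/G'$, and is therefore the product of all elements of $G/G'$. The product of all elements of $G$ has image $\bar z^{|G'|}=\bar z$. So the product of the elements of $A$ lies in $G'$, and (c) applies for large $n$.
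\end{proof}

We turn to time series. For $N=1$, the following description is due to Borga and Penaguiao \cite{BPe}, and their cycle decomposition argument extends to any $N$.

\begin{proposition}[Realization]\label{P3}
A distribution $p$ on $\Sym_L^N$ is the limit of the pattern frequencies of an $N$-variate real time series if and only if it is balanced. The balanced distributions also form the closure of the set of pattern laws of jointly stationary real processes.
\end{proposition}

\begin{proof}
The suffixes at time $t$ are the prefixes at time $t+1$, so limiting frequencies and stationary laws are balanced.

Conversely, regard each element of $\Sym_L^N$ as an edge from its tuple of prefixes to its tuple of suffixes. A balanced $p$ is a circulation, and hence a convex combination of uniform distributions on directed cycles, with coefficients $p_1,\dots,p_r$, say. Every finite walk is realized by real data, since each new value can be placed in any position relative to the preceding $L-1$ distinct values. Realize $\lfloor \ell p_a\rfloor$ steps around the $a$-th cycle, and concatenate the results for $a=1,\dots,r$. This gives a segment $B_\ell$ of length $\ell+O(1)$ with pattern frequencies $p+O(1/\ell)$, where the constants depend on $p$ and $L$. The series $B_1B_2\cdots$ has limiting frequencies $p$. The periodic repetition of $B_\ell$, with a uniformly random phase, is a stationary process whose pattern law tends to $p$.
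\end{proof}

Since $C$ is continuous in $p$, this justifies both descriptions of $M_{L,N}$ in Sect.~4. The values of $M_{2,2}$ and $M_{3,2}$ follow from Proposition~\ref{P2} and the balanced examples given there. The next result completes the proof of (\ref{ts1}).

\begin{proposition}[Three or more series]\label{P4}
For all $L\ge2$ and $N\ge3$ there is a balanced distribution with $\Delta=0$ and $C=\log L!$.
\end{proposition}

\begin{proof}
For $L=2$ use Proposition~\ref{P2}(i). Repeating a component changes neither $C$ nor $\Delta$, so let $L\ge3$ and $N=3$. Define
\[
\mu(\alpha)=\sum\bigl\{r:\ 1\le r<L,\ \alpha^{-1}(r-1)>\alpha^{-1}(r)\bigr\}\pmod L ,
\]
the major index of the word $\alpha^{-1}$ modulo $L$. We recall two classical properties of this statistic.

First, $\mu(\alpha c)=\mu(\alpha)+1$. Indeed, descents may be counted cyclically, since one at $r=0$ contributes nothing. Passing from $\alpha^{-1}$ to $c^{-1}\alpha^{-1}$ turns the smallest letter into the largest and keeps the order of the rest. This moves exactly one cyclic descent one place to the right.

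Second, $\mu$ takes each value once on the $L$ patterns with a given prefix. Their inverses arise by inserting the letter $L-1$ into a fixed word, which has $d$ descents, say. Insertion at the end adds $0$ to the major index. Insertion at the descents, from right to left, adds $1,\dots,d$. Insertion at the other places, from left to right, adds $d+1,\dots,L-1$. The suffix of $\alpha$ is the prefix of $\alpha c$, so by the first property the same holds for a given suffix.

The number $(L-1)!$ of $L$-cycles is even. Let $\eta$ equal $0$ on half of them and $1$ on the rest. Take $\alpha$ uniform, $\sigma=\alpha c\alpha^{-1}$ and $\beta=\alpha c$. Given $\alpha$, take $\gamma$ uniform among the patterns with
\begin{equation}\label{mu}
\mu(\gamma)=2\mu(\alpha)+\eta(\sigma)\pmod L .
\end{equation}
Given $\sigma$, the pattern $\alpha$ ranges over a coset $\{\alpha_0c^r\}$, so $\mu(\alpha)$ is uniform and independent of $\sigma$. The right side of (\ref{mu}) is therefore uniform, whether $L$ is odd or even. Thus $\alpha$, $\beta$ and $\gamma$ are all uniform.

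The triples with the same transcripts as $(\alpha,\beta,\gamma)$ and with second entry equal to the first times $c$ are $(\alpha c^r,\beta c^r,\gamma c^r)$. Passing to such a triple adds $r$ to the left side of (\ref{mu}) and $2r$ to the right side. Only $r=0\bmod L$ is allowed, so $\Delta=0$.

Finally, by the second property, the prefix of $\gamma$ is uniform and independent of $\alpha$, and so is its suffix. The suffixes of $(\alpha,\alpha c)$ are the prefixes of $(\alpha c,\alpha c^2)$, which has the same law as $(\alpha,\alpha c)$. Hence the distribution is balanced.
\end{proof}

For two series we need an estimate on products of cycles. Let $P(w)$ be the probability that $w\sigma$ is an $L$-cycle, where $\sigma$ is a uniformly random $L$-cycle. If $w$ has cycle lengths $\lambda_1,\lambda_2,\dots$, Boccara's formula \cite{Boc} (see also \cite{Sta}) states that
\[
P(w)=\int_0^1\prod_r\bigl(x^{\lambda_r}-(x-1)^{\lambda_r}\bigr)\,dx .
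\]

\begin{proposition}\label{P5}
If $w$ is odd, then $P(w)=0$. If $w$ moves $v\ge1$ points, then $P(w)\le 2/v+16/v^2$.
\end{proposition}

\begin{proof}
The first statement follows by comparing signs. In the integral, a fixed point contributes the factor $1$. A cycle of length $\lambda\ge2$ contributes a factor of modulus at most $(x^2+(1-x)^2)^{\lambda/2}\le e^{-\lambda x(1-x)}$. Hence
\[
P(w)\le2\int_0^{1/2}e^{-vx(1-x)}dx\le2\int_0^{1/2}(1-2x)e^{-vx(1-x)}dx+4\int_0^\infty xe^{-vx/2}dx\le\frac2v+\frac{16}{v^2}.\qedhere
\]
\end{proof}

We also use a theorem of Molloy and Reed \cite{MR}. Suppose that a $3$-uniform hypergraph has maximum degree at most $b$, and that any two edges share at most one vertex. Then its edges can be partitioned into $b+O(b^{2/3}\log^4b)$ matchings. The implied constant is absolute, as are those in the next proof.

\begin{proposition}[Two series]\label{P6}
For all large $L$ there is a balanced distribution of $(\alpha,\beta)$ with uniform marginals and
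\[
C(\alpha,\beta)\ge\log L!-O\bigl(L^{-1/12}\log^5L\bigr).
\]
\end{proposition}

\begin{proof}
Put $n=L!$. Let $b$ be the largest odd integer not exceeding $L^{1/4}$, and let $m=\lfloor(L-1)/b\rfloor$.

\medskip\noindent\emph{Step 1: a random bijection.}
Divide the ranks $0,\dots,mb-1$ into $m$ intervals of length $b$, the \emph{long blocks}. Each remaining rank forms a block by itself. There are between $1$ and $b$ such singletons. Let $\chi(a)$ be the block containing $a$. The \emph{necklace} $\nu(\alpha)$ is the word $\chi\alpha(0)\cdots\chi\alpha(L-1)$, taken up to rotation.

Let $\Gamma\cong\Sym_m$ be the subgroup of $\Sym_L$ that permutes the long blocks by translations and fixes the singletons. It acts on necklaces by $g\,\nu(\alpha)=\nu(g\alpha)$. The action is free, because the letter $\{L-1\}$ occurs exactly once and so fixes the rotation. On each orbit choose a uniformly random bijection, independently for different orbits, and write the image of $\nu$ as $g_\nu\nu$ with $g_\nu\in\Gamma$. Then
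\[
\Phi(\alpha)=g_{\nu(\alpha)}\,\alpha
\]
is a bijection of $\Sym_L$. For $\nu\ne\tilde\nu$ and any $g,\tilde g\in\Gamma$,
\begin{equation}\label{pair}
\Pr(g_\nu=g,\ g_{\tilde\nu}=\tilde g)\le\frac1{m!\,(m!-1)} .
\end{equation}

\medskip\noindent\emph{Step 2: moves.}
A \emph{move} is a triple $(\sigma,i,j)$, where $\sigma$ is an $L$-cycle and $\chi(i)=\chi(j)$. Its \emph{source} is the pattern $\alpha$ corresponding to $(\sigma,i)$. Its \emph{target} is the successor $\alpha'=u_{ij}\alpha c$, which has the same necklace $\nu$ as $\alpha$. Its \emph{label} is
\[
\Phi(\alpha')\alpha^{-1}=g_\nu u_{ij}\sigma .
\]
There are at most $Lb$ admissible pairs $(i,j)$, and hence at most $nb$ moves. Any two of source, target and label determine the move.

Fix an $(L-1)$-pattern $\rho$ and a block $B$. The moves join each of the $|B|$ sources with suffix $\rho$ and first entry in $B$ to each of the $|B|$ targets with prefix $\rho$ and last entry in $B$. All moves arise in this way, so they form a disjoint union of complete bipartite graphs with equal sides. Consequently, any set of moves with distinct sources and distinct targets extends to a bijection $s$ of $\Sym_L$ such that every $\alpha\to s(\alpha)$ is a move.

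Given such an $s$, let $\alpha$ be uniform and put $\beta=\Phi(s(\alpha))$. Then $\beta$ is uniform, each of $\alpha,\beta$ determines the other, and so
\begin{equation}\label{CH}
C(\alpha,\beta)=H(\tau),
\end{equation}
where $\tau$ is the label of the move $\alpha\to s(\alpha)$.

This distribution is balanced. Indeed, $gu_{ij}g^{-1}=u_{g(i)g(j)}$ for $g\in\Gamma$ and $\chi(i)=\chi(j)$. By (\ref{succ}), $\Phi(\alpha')$ is thus a successor of $\Phi(\alpha)$ for every move $\alpha\to\alpha'$. So the suffixes of $(\alpha,\Phi(s(\alpha)))$ are the prefixes of $(s(\alpha),\Phi(s^2(\alpha)))$, and these two pairs have the same law.

It remains to choose $\Phi$ and $s$ so that $H(\tau)$ is large. A \emph{collision} is an ordered pair of moves, possibly equal, with the same label. For two moves $(\sigma,i,j)$ and $(\tilde\sigma,\tilde\imath,\tilde\jmath)$ we write $u=u_{ij}$ and $\tilde u=u_{\tilde\imath\tilde\jmath}$.

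\medskip\noindent\emph{Step 3: collisions between different necklaces.}
Fix $i,j,\tilde\imath,\tilde\jmath$. The equation $gu\sigma=\tilde g\tilde u\tilde\sigma$ says that $\tilde\sigma=\tilde u^{-1}\tilde g^{-1}gu\sigma$. Summing (\ref{pair}) over $g$, $\tilde g$ and $\sigma$, we see that the expected number of collisions with these indices and different necklaces is at most
\[
\frac{m!}{m!-1}\,(L-1)!\;\mathbb E\,P(w),\qquad w=\tilde u^{-1}gu,\quad g\text{ uniform in }\Gamma .
\]
Since $b$ is odd, exchanging two long blocks is an odd permutation. Hence $w$ is even with probability $\frac12$. Also, $w$ moves every point of every block that $g$ moves. Put $r=\lceil\log L\rceil$. The probability that $g$ fixes at least $r$ long blocks is at most $\binom mr(m-r)!/m!=1/r!$, which is below $L^{-3}$ for large $L$. Outside this event, $w$ moves at least $v=L-(r+1)b$ points. Proposition~\ref{P5} gives
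\[
\mathbb E\,P(w)\le\frac1v+\frac8{v^2}+\frac1{L^3}=\frac1L\Bigl(1+O\Bigl(\frac{b\log L}{L}\Bigr)\Bigr).
\]
There are at most $(Lb)^2$ choices of indices. So the expected number of collisions between different necklaces is at most
\begin{equation}\label{diff}
nb^2+O(nb).
\end{equation}

\medskip\noindent\emph{Step 4: collisions within a necklace.}
Call a move \emph{good} if $i\ne j$ and $\chi\sigma$ is injective on the block of $i$. A uniform $L$-cycle takes prescribed values at two given points with probability at most $1/((L-1)(L-2))$. So the injectivity condition fails with probability at most $b^2\cdot Lb/((L-1)(L-2))=O(1/b)$. The number of good moves is therefore
\begin{equation}\label{good}
(L-1)!\;mb(b-1)\bigl(1-O(1/b)\bigr)=nb-O(n).
\end{equation}

We claim that a good move collides with at most two good moves of the same necklace, itself included. In such a collision $\tilde\sigma=w\sigma$, where $w=\tilde u^{-1}u$. The permutation $w$ preserves every block and fixes all points outside $U=\chi(i)\cup\chi(\tilde\imath)$. In particular $\chi\tilde\sigma=\chi\sigma$. The sources satisfy $\chi\tilde\alpha=\chi\alpha c^k$ for some $k$. Then $\phi=\tilde\alpha c^{-k}\alpha^{-1}$ satisfies $\chi\phi=\chi$ and $\tilde\sigma\phi=\phi\sigma$, whence
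\[
\chi\sigma\phi=\chi\tilde\sigma\phi=\chi\phi\sigma=\chi\sigma .
\]
Since $\phi$ preserves blocks and $\chi\sigma$ is injective on each block in $U$, it follows that $\phi$ fixes $U$ pointwise.

For $a\in U$, let $\ell\ge1$ be least with $\sigma^\ell(a)\in U$. Then
\[
w\sigma^\ell(a)=\tilde\sigma^\ell(a)=\phi\sigma^\ell\phi^{-1}(a)=\sigma^\ell(a).
\]
The first return map $a\mapsto\sigma^\ell(a)$ is a bijection of $U$, so $w$ is the identity. Thus $\tilde\sigma=\sigma$ and $\tilde u=u$, which forces $\{\tilde\imath,\tilde\jmath\}=\{i,j\}$. This proves the claim.

Let $d(\tau)$ be the number of good moves with label $\tau$. By (\ref{diff}) and the claim, $\mathbb E\sum_\tau d(\tau)^2\le nb^2+O(nb)$. Expanding the square and using (\ref{good}), we get $\mathbb E\sum_\tau(d(\tau)-b)^2=O(nb)$.

Let $R$ be the number of collisions among all moves. Within a necklace, a collision is determined by its first move and by $(\tilde\imath,\tilde\jmath)$. Hence $\mathbb ER\le nb^2+O(nb)+nb\cdot Lb=O(nL^{3/2})$. By Markov's inequality, some $\Phi$ makes both quantities at most three times their means. Fix such a $\Phi$. For large $L$,
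\begin{equation}\label{choice}
\sum_{\tau\in\Sym_L}(d(\tau)-b)^2=O(nb),\qquad R\le nL^2 .
\end{equation}

\medskip\noindent\emph{Step 5: the matching.}
Form a hypergraph on three copies of $\Sym_L$, with one edge (source, target, label) for each good move. Two edges share at most one vertex, and sources and targets have degree at most $b$. At each label with $d(\tau)>b$, delete $d(\tau)-b$ edges. By (\ref{choice}) and the Cauchy--Schwarz inequality, this removes $O(n\sqrt b)$ edges. The theorem of Molloy and Reed now gives a matching of size at least
\[
\frac{nb-O(n\sqrt b)}{b+O(b^{2/3}\log^4b)} .
\]
Write its size as $(1-\varepsilon)n$, so that $\varepsilon=O(L^{-1/12}\log^4L)$. Extend the matching to a bijection $s$ as in Step~2.

If $\alpha$ is conditioned to be a source of the matching, then $\tau$ is uniform on $(1-\varepsilon)n$ labels. If $\varepsilon>0$ and $\alpha$ is conditioned on the complementary event, the law $q$ of $\tau$ satisfies $\sum_\tau q(\tau)^2\le R/(\varepsilon n)^2$. By Jensen's inequality and (\ref{choice}), its entropy is at least $\log(\varepsilon^2n/L^2)$. Concavity of the entropy gives
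\[
H(\tau)\ge\log n+(1-\varepsilon)\log(1-\varepsilon)-2\varepsilon\log(L/\varepsilon)=\log n-O\bigl(L^{-1/12}\log^5L\bigr).
\]
The proposition follows from (\ref{CH}).
\end{proof}

Finally, we prove the statements of Sect.~5. The recovery of a word from its pattern and its letter counts is standard in the theory of permutation entropy; see \cite{HN}.

\begin{proposition}[Rates]\label{P7}
(i) If $(X_t)$ is stationary and $Y_t=X_{t+1}$, then the patterns of the two processes satisfy $\Delta_L\le2\log L$.

(ii) Formula (\ref{rate}) holds for every jointly stationary process with finite ordered alphabets.
\end{proposition}

\begin{proof}
(i) By (\ref{succ}), $\tau=u_{ij}\sigma$ with $i=\alpha(0)$ and $j=\beta(L-1)$. So $(\tau,i,j)$ determines $(\sigma,i)$, and hence $\alpha$. Therefore $H(\alpha\mid\tau)\le H(i,j)\le2\log L$.

(ii) Let $W=X_1\cdots X_L$, let $W^k$ be its $k$-th coordinate word, and let $K$ list the letter counts of $W^1,\dots,W^N$. If each alphabet has at most $q$ letters, then $H(K)\le Nq\log(L+1)$. Given $K$, a rank in the $k$-th coordinate determines the value in that coordinate. Hence
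\[
H(\alpha^k)=H(W^k)+O(\log L),\qquad H(\alpha^1,\dots,\alpha^N)=H(W)+O(\log L),
\]
with constants depending only on $N$ and $q$.

We claim that $(K,\bt)$ and $[W]$ determine each other. Knowing $\bt$ is the same as knowing the unordered set of rank vectors $(\alpha^1(s),\dots,\alpha^N(s))$, $0\le s<L$. Interchanging adjacent commuting letters does not alter the time order of equal values in any coordinate. It therefore just interchanges two rank vectors, and preserves $(K,\bt)$.

Conversely, two words with the same $(K,\bt)$ are two orderings of the same set of rank vectors, each of which determines its letter. If two of these letters agree in coordinate $k$, then in both words they appear in the order of their $k$-th ranks. So the two orderings disagree only on commuting pairs. Repeatedly interchanging an adjacent pair on which they disagree turns one word into the other. This proves the claim.

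It follows that $H(\bt)=H([W])+O(\log L)$. By (\ref{loss}) and (\ref{index}),
\[
C_L=\min_kH(W^k)-H(W)+H([W])+O(\log L).
\]
The class of a concatenation is determined by the classes of its factors. So $H([W])$, like $H(W^k)$ and $H(W)$, is subadditive in $L$. After division by $L$ all these entropies converge, and (\ref{rate}) follows.
\end{proof}

\end{document}
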